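\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\imp}[2]{\par\noindent\textnormal{(#1)} $\Longrightarrow$ \textnormal{(#2)}.}
\DeclareMathOperator{\tp}{tp}
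\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\WAP}{WAP}

\begin{document}

\title{Generic types in continuous logic without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{continuous logic ; type-definable group ; generic type ; order property}
\subjclass[2020]{03C45 ; 03C60 ; 03C66}

\begin{abstract}
  In a stable type-definable group, each coset of the connected component
  holds exactly one generic type.
  We extend this to arbitrary continuous theories, as an inequality:
  two weakly generic types in the same coset disagree on a predicate
  at most in proportion to the instability of that predicate.
  The constant can be taken uniform over the cosets of $G^{00}$
  exactly when $G^{000} = G^{00}$.
  For the wide types of a definably amenable group we determine the best
  constants.
\end{abstract}

\maketitle

\section*{Introduction}

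The basic theory of stable groups was carried over to continuous logic by
Ben Yaacov \cite[Theorems~6.10 and~6.14]{Ben10}.
For a type-definable group $G$ in a stable theory, left and right generic types
coincide, their common stabiliser is the least type-definable subgroup $G^0$ of
bounded index, and there is exactly one global generic type in each coset of $G^0$.
Uniqueness is the heart of this theorem, and without stability it fails already in
$(\bQ,+,<)$.
In continuous logic, however, instability comes in degrees.
A predicate $\varphi(x,\bar z)$ on $G$ has a \emph{defect}
$\delta(\varphi) \in [0,1]$, the largest gap with which $\varphi(yx,\bar z)$ has
the order property.
We remove the stability hypothesis from the theorem, at the price of an error which
is linear in the defect.

For an arbitrary type-definable group, and elements $a,b$ which are weakly generic
on either side over $\bar c$, we prove (Theorem~\ref{thm:General}) that
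\begin{gather*}
  |\varphi(a,\bar c) - \varphi(b,\bar c)|
  \leq \bigl( 2\|ab^{-1}\| + 28 \bigr)\, \delta(\varphi),
\end{gather*}
whenever the Lascar norm $\|ab^{-1}\|$ is finite.
The stable theorem is the case where all defects vanish (Remark~\ref{rmk:Stable}).
A bound $C\delta(\varphi)$ holds on the cosets of $G^{00}_M$ if and only if
$G^{000}_M = G^{00}_M$, and otherwise no bound tending to zero with the defect
holds (Theorem~\ref{thm:Uniform}).

For definably amenable groups we obtain an exact statement
(Theorem~\ref{thm:Sharp}).
A left-wide type $p$ and a right-wide type $q$ over a model $M$ lie in the same
coset of $G^{00}_M$ if and only if there are $a_i,b_j \in G$ with
\begin{gather*}
  a_ib_j \vDash p \quad (i \leq j), \qquad a_ib_j \vDash q \quad (i > j).
\end{gather*}
Thus the constant is $1$ for such types.
For two left-wide types it is $2$, and both values are optimal.
The invariant measures involved need not be definable, nor invariant under
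automorphisms.
For general groups we determine the coefficient of $\|ab^{-1}\|$ only up to a
factor of two (Question~\ref{qst:Slope}).

The closest earlier work concerns a single stable formula.
Conant and Pillay \cite{CP24} develop generic types and connected components in
that setting, following Conant \cite{Con21} in classical logic and using the theory
of weakly almost periodic flows \cite{EN89}; see also \cite{HKP22}.
This requires the defect to be zero.
Formulae with positive defect are studied, in the absence of a group, by Chavarria,
Conant and Pillay \cite{CCP24}; see also Conant and Terry \cite{CT26}.
Outside stability, the description of stabilisers has been recovered by Hrushovski
\cite{Hru12} for wide types and by Chernikov and Simon \cite{CS18} for definably
amenable NIP groups.
We know of no earlier bound, in terms of the defect, on the difference between two
generic types in one coset.
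Borrowed arguments are credited where they occur.

Our setting is that of \cite{BU10}, which includes classical logic.
We fix a complete theory $T$, a monster model $\fM$, a small model $M$, and a group
$G = G(\fM)$ type-definable over $M$.
Predicates take values in $[0,1]$, and $\varphi(p,\bar c)$ is the value of
$\varphi(x,\bar c)$ at a type $p$.
Nothing is assumed about $T$.

\section{General reminders}

The space of types over $A \supseteq M$ concentrating on $G$ is denoted $\tS_G(A)$.
The group acts on $\tS_G(\fM)$ by homeomorphisms, on the left and on the right.
Identifying elements with realised types, we view $G$ as a dense subset of
$\tS_G(\fM)$.
Thus every ultrafilter on $G$ converges to a global type, and this defines a
continuous surjection $\beta G \to \tS_G(\fM)$.
For $V \subseteq \tS_G(M)$ we write $V(G) = \{a \in G\colon \tp(a/M) \in V\}$.

Let $P$ consist of all $a_1a_0^{-1}$, where $(a_i)_{i \in \bN}$ is an
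$M$-indiscernible sequence in $G$.
This set is symmetric, contains $e$, and is type-definable over $M$.
The \emph{Lascar norm} $\|g\|$ is the least $n$ such that $g \in P^n$, or $\infty$
if there is none.
The following facts are standard, and their classical proofs
(see for example \cite{Gis11}) apply in continuous logic.

\begin{fct}
  \label{fct:Lascar}
  \begin{enumerate}
  \item If $\bar a \equiv_M \bar b$, there is $\bar c$ such that each of the pairs
    $(\bar a,\bar c)$ and $(\bar b,\bar c)$ begins an $M$-indiscernible sequence.
    In particular $\|ab^{-1}\| \leq 2$ when $a \equiv_M b$ in $G$.
  \item If $N \supseteq M$ is small, every $M$-indiscernible sequence is
    indiscernible over some $N' \equiv_M N$.
  \item The least $M$-invariant subgroup of bounded index is
    $G^{000}_M = \bigcup_n P^n$.
    It is contained in $G^{00}_M$, the least $M$-type-definable subgroup of bounded
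    index, and both are normal.
    The quotient $H = G/G^{00}_M$ is a compact Hausdorff group in the logic
    topology.
    The quotient map $\rho\colon G \to H$ induces continuous maps on $\tS_G(M)$ and
    on $\tS_G(\fM)$, also denoted $\rho$.
  \end{enumerate}
\end{fct}

We shall also regard $G$ as an abstract group.
Let $\pi\colon G \to K$ be its Bohr compactification, $\lambda$ the Haar probability
measure of $K$, and $\WAP(G)$ the algebra of weakly almost periodic functions.
The next fact collects theorems of Ryll-Nardzewski and of Jacobs, de Leeuw and
Glicksberg; see \cite{BJM89}.

\begin{fct}
  \label{fct:WAP}
  \begin{enumerate}
  \item $\WAP(G)$ is a $C^*$-subalgebra of $\ell^\infty(G)$, stable under
    translations and under inversion of the variable, and it contains all
    coefficients of unitary representations.
    It has a unique left-invariant mean $m$, which is also invariant under right
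    translations and inversion.
    The constant $m(w)$ is a uniform limit of convex combinations of left
    translates of $w$.
  \item Every unitary representation of $G$ splits as $\cH_c \oplus \cH_0$, where the
    action on $\cH_c$ extends to a strongly continuous action of $K$, while
    $g \mapsto |\langle g\xi,\zeta\rangle|$ has mean zero for all $\xi \in \cH_0$
    and all $\zeta$.
  \end{enumerate}
\end{fct}

\section{Ladders and the defect of a predicate}

\begin{dfn}
  The \emph{defect} of a function $F\colon I \times J \to [0,1]$ is
  \begin{gather*}
    \delta(F) = \sup\, \bigl| \lim_i \lim_j F(a_i,b_j) - \lim_j \lim_i F(a_i,b_j) \bigr|,
  \end{gather*}
  over all sequences for which both iterated limits exist.
  For a definable predicate $\varphi(x,\bar z)$, with $x$ in the sort of $G$ and
  $\bar z$ possibly empty, $\delta(\varphi)$ is the defect of
  $\bigl( (a,\bar c),b \bigr) \mapsto \varphi(ab,\bar c)$, where $a,b \in G$ and
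  $\bar c \in \fM$.
\end{dfn}

If $T$ is stable then every predicate has defect zero.
An instance $\varphi(x,\bar c)$ has defect at most $\delta(\varphi)$.
The following argument goes back to Grothendieck.

\begin{lem}
  \label{lem:DoubleLimit}
  Let $F$ map $I \times J$ to a compact Hausdorff space, and let $v$ and $u$ be
  ultrafilters on $I$ and $J$.
  Put $s = \lim_{a \to v} \lim_{b \to u} F(a,b)$ and
  $t = \lim_{b \to u} \lim_{a \to v} F(a,b)$.
  For all open $U \ni s$ and $V \ni t$ there are sequences with
  $F(a_i,b_j) \in U$ for $i \leq j$ and $F(a_i,b_j) \in V$ for $i > j$.
  In particular, if $F$ takes values in $[0,1]$ then $|s-t| \leq \delta(F)$.
\end{lem}
\begin{proof}
  Choose $a_1,b_1,a_2,b_2,\ldots$ in this order, requiring in addition that
  $\lim_u F(a_i,\cdot) \in U$ and $\lim_v F(\cdot,b_j) \in V$.
  At each step there are finitely many requirements, each satisfied on a member of
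  the relevant ultrafilter.
  For the last assertion, take $U$ and $V$ small and pass to subsequences along which
  the iterated limits exist.
\end{proof}

\begin{dfn}
  A \emph{ladder} of length $k \leq \omega$ for a pair $(A,B)$ of subsets of $G$
  consists of two $k$-tuples $(a_i)$, $(b_j)$ in $G$ such that $a_ib_j \in A$ for
  $i \leq j$ and $a_ib_j \in B$ for $i > j$.
  Two types $p,q \in \tS_G(M)$ are \emph{linked}, in symbols $p \sim q$, if their sets
  of realisations admit an infinite ladder.
  The same definition applies over any small model containing $M$.
\end{dfn}

In the terminology of \cite{Hru12}, $p \sim q$ says that $p(xy)$ and $q(xy)$ are not
stably separated.
By compactness, $p \sim q$ if and only if $\bigl( U(G),V(G) \bigr)$ admits ladders of
every finite length for all neighbourhoods $U$ of $p$ and $V$ of $q$.
Hence $\sim$ is closed.
It is reflexive, and it is symmetric since a ladder of length $k+1$ for $(A,B)$
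yields the ladder $(a_{k+2-i})$, $(b_{k+1-j})$ of length $k$ for $(B,A)$.
By Lemma~\ref{lem:DoubleLimit}, the two iterated limits of $\tp(ab/M)$ along any two
ultrafilters on $G$ are linked.

\begin{lem}
  \label{lem:Link}
  \begin{enumerate}
  \item For an $M$-definable predicate $f(x)$ we have
    $\delta(f) = \sup \{|f(p)-f(q)|\colon p \sim q\}$.
  \item If $p \sim q$ over a small model $N \supseteq M$ and $a \vDash p$, then
    $\|ba^{-1}\| \leq 1$ for some $b \vDash q$.
  \item Let $n \geq 1$.
    If no chain of fewer than $n$ links joins $p$ to $q$ in $\tS_G(M)$, there is an
    $M$-definable $f(x)$ with $f(p) = 0$, $f(q) = 1$ and $\delta(f) \leq 1/n$.
  \end{enumerate}
\end{lem}
\begin{proof}
  In the first item, an infinite ladder gives $\geq$, and the preceding observation
  gives $\leq$.
  For the second, take an $N$-indiscernible ladder with $a_1b_1 = a$, and put
  $b = a_2b_1$.

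  For the third, given a continuous pseudo-metric $d$ on $\tS_G(M)$, let
  \begin{gather*}
    F_d(r) = \inf \Bigl\{ k + \sum_{i \leq k} d(p_i,q_i) \colon
    k \geq 0,\ p_0 = p,\ q_k = r,\ q_i \sim p_{i+1} \text{ for } i < k \Bigr\}.
  \end{gather*}
  This function is $d$-Lipschitz, hence continuous.
  It vanishes at $p$ and varies by at most $1$ along a link.
  Suppose that $F_d(q) < n$ for every $d$.
  Then for each $d$ the sequences as above with $k = n-1$, $r = q$ and
  $\sum d(p_i,q_i) \leq n$ form a non-empty compact set.
  These sets have the finite intersection property, since pseudo-metrics can be
  added.
  A common member has $p_i = q_i$ for all $i$, so it is a chain of $n-1$ links, which
  is excluded.
  Thus $F_d(q) \geq n$ for some $d$, and we take $f = \min(F_d/n,1)$.
\end{proof}

\section{Weakly generic types}

Generic types need not exist in an unstable group.
We use the substitute studied by Newelski \cite{New09}, which always exists.

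\begin{dfn}
  A type in $\tS_G(\fM)$ is \emph{left almost periodic} if it belongs to a minimal
  non-empty closed left-invariant set.
  It is \emph{left weakly generic} if it is a limit of such types.
  The right-hand notions are defined similarly, and \emph{weakly generic} means left
  or right weakly generic.
  A type, or an element, is (left, right) weakly generic over a small model if it is
  the restriction of such a global type, or realises such a restriction.
\end{dfn}

The factor $2$ in the next lemma is the one which appears in the analysis of local
type spaces in \cite{CCP24}.
We give a direct proof.

\begin{lem}
  \label{lem:Fragment}
  Let $F\colon I \times G \to [0,1]$ be such that each $F(s,\cdot)$ extends
  continuously to $\tS_G(\fM)$, and put $d_F(p,q) = \sup_s |F(s,p)-F(s,q)|$.
  Let $X \subseteq \tS_G(\fM)$ be closed and non-empty, and assume that some group
  acts minimally on $X$ by homeomorphisms preserving $d_F$.
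  Then for every $\eta > 0$, $X$ is a finite union of relatively open sets of
  $d_F$-diameter at most $2\delta(F)+\eta$.
\end{lem}
\begin{proof}
  Open sets are taken in $X$ and are non-empty.
  By minimality and compactness it suffices to find one open set of that diameter, so
  suppose there is none.
  Let $\gamma = \delta(F) + \eta/4$, and let $R$ be the finite set of multiples of
  $\eta/2$ in $[0,1]$.
  Say that $(s,r) \in I \times R$ \emph{splits} $V$ if $F(s,\cdot)$ takes on $V$ both a
  value $< r$ and a value $> r+2\gamma$.
  Say that $D \subseteq I \times R$ is \emph{rich} on an open set $U$ if every open
  $V \subseteq U$ is split by a member of $D$.
  By assumption $I \times R$ is rich on $X$.

  If $D \cup D'$ is rich on $U$ and $D$ is not, then some open $V \subseteq U$ is split
  by no member of $D$, and $D'$ is rich on $V$.
  Hence, whenever a finite union is rich on $U$, one of its terms is rich on an open
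  subset of $U$.
  In particular, there is $r$ such that $D_0 = I \times \{r\}$ is rich on some $U_0$.

  Given $D_n$ rich on $U_n$, choose $(s_n,r) \in D_n$ splitting $U_n$.
  Let $V_n$ be the subset of $U_n$ defined by $F(s_n,\cdot) < r$ if $n$ is even, and by
  $F(s_n,\cdot) > r+2\gamma$ if $n$ is odd.
  By density, some $b_n \in G$ satisfies the $n+1$ strict inequalities used to define
  $V_0,\ldots,V_n$.
  Partitioning $D_n$ according to the approximate value of $F(s,b_n)$, we find
  $D_{n+1} \subseteq D_n$, rich on some $U_{n+1} \subseteq V_n$, and $t_n \in [0,1]$ such
  that $|F(s,b_n)-t_n| \leq 2^{-n}$ for all $(s,r) \in D_{n+1}$.

  Let $j$ range over a subsequence along which $t_j$ converges, say to $t$.
  Let $i$ range over the even numbers if $t \geq r+\gamma$, and over the odd numbers
  otherwise.
  Thin out both so that the iterated limits exist.
  Then $\lim_j \lim_i F(s_i,b_j) = t$, whereas $\lim_i \lim_j F(s_i,b_j)$ is $\leq r$ in
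  the first case and $\geq r+2\gamma$ in the second.
  Thus $\delta(F) \geq \gamma$, a contradiction.
\end{proof}

For the rest of this section, fix $X \subseteq \tS_G(\fM)$ minimal among the non-empty
closed sets invariant under both left translations and $\Aut(\fM/M)$.
The group generated by these maps plays the role of the automorphisms of the auxiliary
structure in \cite[Section~6]{Ben10}.

\begin{prp}
  \label{prp:Displacement}
  Let $\varphi(x,\bar z)$ be $M$-definable.
  For all $p \in X$, $g \in G^{000}_M$ and $\bar c \in \fM$,
  \begin{gather*}
    |\varphi(gp,\bar c) - \varphi(p,\bar c)| \leq (2\|g\|+4)\,\delta(\varphi).
  \end{gather*}
\end{prp}
\begin{proof}
  Write $\delta = \delta(\varphi)$ and
  $F\bigl( (a,\bar c),b \bigr) = \varphi(ab,\bar c)$.
  Left translations and $\Aut(\fM/M)$ preserve $d_F$, so Lemma~\ref{lem:Fragment}
  applies to $X$.
  Apply it with $\eta = 1/n$ for every $n$, refining each cover to a finite cover by
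  basic open sets.
  Let $N \supseteq M$ be a small set containing all their parameters.
  Two members of $X$ with the same restriction to $N$ are then at $d_F$-distance at
  most $2\delta$.
  By invariance, the same holds for every $N' \equiv_M N$.

  Call an automorphism $\sigma$ \emph{short} if it fixes some such $N'$ pointwise.
  Then $d_F(q,\sigma q) \leq 2\delta$ for $q \in X$.
  Since $\varphi(aq,\bar c) = \varphi\bigl( \sigma(a)\sigma(q),\sigma\bar c \bigr)$, we
  obtain
  \begin{gather}
    \label{eq:Short}
    \bigl| \varphi(aq,\bar c) - \varphi\bigl( \sigma(a)q,\sigma\bar c \bigr) \bigr|
    \leq 2\delta
    \qquad (q \in X,\ a \in G,\ \sigma \text{ short}).
  \end{gather}
  If $g = a_1a_0^{-1} \in P$, then by Fact~\ref{fct:Lascar}(ii) a short $\sigma$ sends
  $a_0$ to $a_1$.
  Taking $a = a_0$ and $q = a_0^{-1}p$ gives
  $|\varphi(p,\bar c) - \varphi(gp,\sigma\bar c)| \leq 2\delta$.
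  By induction, for any $g \in G^{000}_M$ there is $\bar c' \equiv_M \bar c$ with
  $|\varphi(p,\bar c) - \varphi(gp,\bar c')| \leq 2\|g\|\delta$.
  By Fact~\ref{fct:Lascar}(i) and (ii), a product of two short automorphisms sends
  $\bar c'$ to $\bar c$.
  Two applications of \eqref{eq:Short}, with $a = e$ and $q = gp$, conclude the proof.
\end{proof}

We next compare $X$ with the right weakly generic types.

\begin{prp}
  \label{prp:Compare}
  There is $p \in X$ with the following property.
  Let $f(x)$ be definable over a small model $N \supseteq M$, let $a$ be right weakly
  generic over $N$, and let $\eta > 0$.
  Then $|f(a'p) - f(a)| \leq 5\delta(f)+\eta$ for some $a' \equiv_N a$.
\end{prp}
\begin{proof}
  For a finite partition $\cC$ of $G$ let $E_\cC = \bigcup_{C \in \cC} CC^{-1}$.
  The ultrafilters whose limit lies in $X$ form a non-empty closed left-invariant
  subset of $\beta G$.
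  If $u_0$ is one of them, choose $C \in \cC$ with $C^{-1} \in u_0$, and $c \in C$.
  Then $E_\cC \in cu_0$.
  Since $E_\cC$ decreases when $\cC$ is refined, compactness gives an ultrafilter $u$
  which contains every $E_\cC$ and converges to some $p \in X$.

  Write $\delta = \delta(f)$.
  Define $h(a) = f(ap) = \lim_{b \to u} f(ab)$ for $a \in G$, and
  $h^*(q) = \lim_{b \to u} f(qb)$ for $q \in \tS_G(\fM)$.
  By Lemma~\ref{lem:DoubleLimit},
  \begin{gather}
    \label{eq:Swap}
    |\lim_v h - h^*(q)| \leq \delta
    \qquad \text{for every ultrafilter $v$ converging to $q$}.
  \end{gather}

  Let $q$ be right almost periodic, and let $\varepsilon > 0$.
  Apply Lemma~\ref{lem:Fragment} to $\overline{qG}$ and to $F(b,a) = f(ab)$.
  Sorting each $g \in G$ by a member of the cover containing $qg$, we obtain a finite
  partition $\cC$ such that $|f(qgb) - f(qg'b)| \leq 2\delta+\varepsilon$ for all $b$,
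  whenever $g$ and $g'$ lie in the same cell.
  Taking $b = g'^{-1}$ shows that $|f(qc) - f(q)| \leq 2\delta+\varepsilon$ for all
  $c \in E_\cC$.
  As $E_\cC \in u$ and $\varepsilon$ is arbitrary, $|h^*(q) - f(q)| \leq 2\delta$.

  The ultrafilters $v$ with $|\lim_v h - \lim_v f| \leq 3\delta$ form a compact set.
  By \eqref{eq:Swap} and the previous paragraph, its image in $\tS_G(\fM)$ contains all
  right almost periodic types, and therefore all right weakly generic ones.
  By \eqref{eq:Swap} again, $|h^*(q) - f(q)| \leq 4\delta$ for every right weakly generic
  $q$.
  Choose such a $q$ extending $\tp(a/N)$.
  By saturation, $q$ is the limit of an ultrafilter $v$ concentrating on the
  realisations of $\tp(a/N)$.
  A last use of \eqref{eq:Swap} gives $|\lim_v h - f(a)| \leq 5\delta$, which suffices.
\end{proof}

The equality of left and right generic types takes the following form.

\begin{prp}
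  \label{prp:LeftRight}
  Over any small model $N \supseteq M$, every left weakly generic type is linked to a
  right weakly generic type.
\end{prp}
\begin{proof}
  Let $V \subseteq \tS_G(N)$ be an open neighbourhood of the given type.
  There is a left almost periodic $p$ with $p\rest_N \in V$.
  By minimality, finitely many left translates of
  $R = \{g\colon (gp)\rest_N \in V\}$ cover $G$.
  Let $v$ be an ultrafilter converging to a right almost periodic type $q$.
  Left translations preserve right almost periodicity, so after translating $v$ we may
  assume that $R \in v$.
  Let $u$ converge to $p$.
  Then
  \begin{gather*}
    \lim_{a \to v} \lim_{b \to u} \tp(ab/N) = \lim_{a \to v} (ap)\rest_N \in \overline V,
    \qquad
    \lim_{b \to u} \lim_{a \to v} \tp(ab/N) = \lim_{b \to u} (qb)\rest_N.
  \end{gather*}
  These types are linked, and the second is right weakly generic.
  Since $\sim$ and the set of right weakly generic types are closed, we conclude by
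  letting $V$ shrink.
\end{proof}

\begin{thm}
  \label{thm:General}
  Let $G$ be type-definable over $M$ in an arbitrary theory, and let
  $\varphi(x,\bar z)$ be an $M$-definable predicate.
  Let $N \supseteq M$ be a small model, $\bar c \in N$, and let $a,b \in G$ be weakly
  generic over $N$ and lie in the same coset of $G^{000}_M$.
  Then
  \begin{gather*}
    |\varphi(a,\bar c) - \varphi(b,\bar c)|
    \leq \bigl( 2\|ab^{-1}\| + 28 \bigr)\, \delta(\varphi).
  \end{gather*}
\end{thm}
\begin{proof}
  Let $f = \varphi(\cdot,\bar c)$, $\delta = \delta(\varphi) \geq \delta(f)$ and
  $\eta > 0$, and let $p$ be as in Proposition~\ref{prp:Compare}.
  By Proposition~\ref{prp:LeftRight} and Lemma~\ref{lem:Link}, there is $a''$, right
  weakly generic over $N$, with $\|a''a^{-1}\| \leq 1$ and $|f(a'')-f(a)| \leq \delta$.
  By Proposition~\ref{prp:Compare} and Fact~\ref{fct:Lascar}(i), there is then $a'$ with
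  \begin{gather*}
    \|a'a^{-1}\| \leq 3, \qquad |f(a'p) - f(a)| \leq 6\delta+\eta.
  \end{gather*}
  Choose $b'$ in the same way for $b$.
  Then $\|a'b'^{-1}\| \leq \|ab^{-1}\|+6$.
  Proposition~\ref{prp:Displacement}, applied to $b'p \in X$, gives
  $|f(a'p) - f(b'p)| \leq (2\|ab^{-1}\|+16)\delta$.
  Add the three estimates and let $\eta \to 0$.
\end{proof}

For $p,q \in \tS_G(M)$, let $n(p,q)$ be the least value of $\|ab^{-1}\|$ with
$a \vDash p$ and $b \vDash q$, and let $\ell(p,q)$ be the least number of links in a
chain joining $p$ to $q$.
Either may be infinite.
By Lemma~\ref{lem:Link}, when $\ell(p,q)$ is finite it is the least constant $C$ such
that $|f(p)-f(q)| \leq C\delta(f)$ for all $M$-definable $f$.
The next corollary therefore shows that linear growth in Theorem~\ref{thm:General} is
necessary, in every group.

\begin{cor}
  \label{cor:Distances}
  If $p,q \in \tS_G(M)$ are weakly generic then
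  $n(p,q) \leq \ell(p,q) \leq 2n(p,q)+28$.
\end{cor}
\begin{proof}
  The first inequality follows from Lemma~\ref{lem:Link}(ii).
  For the second, assume that $n(p,q)$ is finite and $1 \leq k \leq \ell(p,q)$.
  Applying the theorem to the predicate of Lemma~\ref{lem:Link}(iii) gives
  $1 \leq (2n(p,q)+28)/k$.
\end{proof}

\begin{thm}
  \label{thm:Uniform}
  For a group $G$ type-definable over $M$, the following are equivalent:
  \begin{enumerate}
  \item $G^{000}_M = G^{00}_M$.
  \item There is a constant $C$ such that
    $|\varphi(p,\bar c) - \varphi(q,\bar c)| \leq C\delta(\varphi)$ for every
    $M$-definable $\varphi$, every $\bar c \in \fM$, and all weakly generic
    $p,q \in \tS_G(\fM)$ in the same coset of $G^{00}_M$.
  \item There is $\varepsilon > 0$ such that no $M$-definable $f(x)$ with
    $\delta(f) \leq \varepsilon$ takes both values $0$ and $1$ on the weakly generic
    types lying in $G^{00}_M$.
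  \end{enumerate}
\end{thm}
\begin{proof}
  (i) $\Longrightarrow$ (ii).
  By Theorem~\ref{thm:General} it suffices to bound the Lascar norm on $G^{00}_M$.
  This is a theorem of Newelski \cite{New03}, and we recall a Baire category argument
  in the manner of \cite{NP06}.
  Let $Y$ be a minimal flow for the left action of $G^{00}_M$ on its own global types.
  It is covered by the closed sets $[P^n]$, so one of them has interior in $Y$.
  Finitely many translates of that set by elements of finite norm cover $Y$, whence
  $Y \subseteq [P^k]$ for some $k$.
  Given $g \in G^{00}_M$, let $a$ realise the restriction to $Mg$ of a member of $Y$.
  Then $a,ga \in P^k$, so $\|g\| \leq 2k$.
  \imp{ii}{iii}
  Choose $\varepsilon$ with $C\varepsilon < 1$.
  \imp{iii}{i}
  Suppose that $g \in G^{00}_M \setminus G^{000}_M$.
  Translating, we find a left almost periodic type $p$ lying in $G^{000}_M$.
  By Lemma~\ref{lem:Link}(ii), no chain of links joins $p\rest_M$ to $(gp)\rest_M$.
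  Lemma~\ref{lem:Link}(iii) now contradicts (iii).
\end{proof}

Conversano and Pillay \cite{CvP12} showed that (i) fails for some groups definable in
real closed fields.
So (ii) is not true of all groups, even in o-minimal theories.

\begin{rmk}
  \label{rmk:Stable}
  Let us recover the stable theorem.
  If $T$ is stable, Theorem~\ref{thm:General} says that each coset of $G^{000}_M$
  contains at most one global weakly generic type.
  Every orbit, left or right, meets every coset.
  Hence the weakly generic types form a single orbit $Y$ on either side, $Y$ is the only
  minimal flow, and the stabiliser of each of its members is $G^{000}_M$.
  If an open set meets $Y$, the complement of the union of its translates contains no
  minimal flow, so finitely many translates cover $\tS_G(\fM)$.
  The translates of a set which misses $Y$ also miss $Y$.
  Thus $Y$ is the set of generic types.
  By Theorem~\ref{thm:General} all weakly generic types in a coset of $G^{000}_M$ agree,
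  and the stabiliser of one of them is type-definable, since types are definable.
  Being $M$-invariant, it is type-definable over $M$, so $G^{000}_M = G^{00}_M$.
  Finally $Y$ does not depend on $M$, so this group is the least type-definable subgroup
  of bounded index over any parameters.
\end{rmk}

\section{Large sets in abstract groups}

In this section only the group structure of $G$ is used.
An \emph{ambit} is a compact Hausdorff left $G$-space $W$ with a point $w_0$ whose orbit
is dense.
All measures are Radon.

\begin{dfn}
  A set $A \subseteq G$ is \emph{left-large} if there are an ambit $(W,w_0)$, an
  invariant probability measure $\mu$ on $W$, and an open $V \subseteq W$, such that
  $\mu(V) > 0$ and $\{g\colon gw_0 \in V\} \subseteq A$.
  It is \emph{right-large} if $A^{-1}$ is left-large.
  It is \emph{negligible} if $1_A \leq w$ for some $w \in \WAP(G)$ with $m(w) = 0$.
\end{dfn}

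Negligible sets form an ideal, invariant under translations and inversion.
All three notions are invariant under automorphisms of $G$.
If $U \subseteq K$ has non-empty interior then $\pi^{-1}(U)$ is left-large, as witnessed
by $K$ itself.

\begin{lem}
  \label{lem:NotNegligible}
  A left-large or right-large set is not negligible.
\end{lem}
\begin{proof}
  Let $A$ be left-large, witnessed by $W,w_0,\mu,V$.
  Choose a continuous $v$ with $0 \leq v \leq 1_V$ and $\int v\,d\mu > 0$.
  If $1_A \leq w$ then $v(gw_0) \leq w(g)$ for all $g$.
  If moreover $m(w) = 0$, then for every $\varepsilon > 0$ some convex combination
  satisfies $\sum t_i w(g_ig) \leq \varepsilon$ for all $g$.
  By density $\sum t_i v(g_ix) \leq \varepsilon$ on $W$, so
  $\int v\,d\mu \leq \varepsilon$, which is absurd.
  The other case follows by inversion.
\end{proof}

The next lemma is a form of F{\o}lner's theorem on difference sets for several
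translates at once.
Splitting a set into compact and weakly mixing parts in order to find product
configurations is the method of \cite{MRR19,Hos19}.

\begin{lem}
  \label{lem:Good}
  Let $A$ be left-large, $z \in K$ and $k \geq 1$.
  There are an open neighbourhood $U$ of $z$ and a family of \emph{good} sequences in
  $G$, of length at most $k$ and including the empty one, such that:
  \begin{enumerate}
  \item If $(a_1,\ldots,a_n)$ is good and $n < k$, then $(a_1,\ldots,a_n,a)$ is good for
    all $a \in \pi^{-1}(U)$ outside a negligible set.
  \item If $(a_1,\ldots,a_n)$ is good then $\bigcap_i a_i^{-1}A$ is left-large.
  \end{enumerate}
  The same holds for a right-large set $B$, the conclusion of \textnormal{(ii)} being
  that $\bigcap_i Ba_i^{-1}$ is right-large.
\end{lem}
\begin{proof}
  Let $W,w_0,\mu,V$ witness that $A$ is left-large, and let $c = \mu(V)$.
  Decompose $1_V = \xi_c + \xi_0$ in $L^2(\mu)$ as in Fact~\ref{fct:WAP}.
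  For $\varepsilon > 0$, the set of $g$ with $\|g\xi_c - \xi_c\|_2 < \varepsilon$ is
  left-large, while for each $\zeta$ the set of $g$ with
  $|\langle g\xi_0,\zeta\rangle| \geq \varepsilon$ is negligible.
  By Lemma~\ref{lem:NotNegligible}, $\xi_c$ lies in the weak closure of $G1_V$.
  So does $\theta = z^{-1}\xi_c$, and therefore $0 \leq \theta \leq 1$ and
  $\int \theta\,d\mu = c$.

  Let $\varepsilon = c^k/(3k)$ and
  $U = \{y \in K\colon \|y^{-1}\xi_c - \theta\|_2 < \varepsilon\}$.
  Declare $\bar a = (a_1,\ldots,a_n)$ good if
  \begin{gather*}
    J(\bar a) := \int \theta^{k-n} \prod_{i \leq n} 1_{a_i^{-1}V} \, d\mu
    \geq c^k - 2n\varepsilon.
  \end{gather*}
  The empty sequence is good by Jensen's inequality.
  If $n < k$, put $\zeta = \theta^{k-n-1} \prod_{i \leq n} 1_{a_i^{-1}V}$, so that
  $\|\zeta\|_2 \leq 1$ and
  \begin{gather*}
    J(\bar a,a) - J(\bar a)
    = \langle a^{-1}\xi_c - \theta,\zeta\rangle + \langle a^{-1}\xi_0,\zeta\rangle.
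  \end{gather*}
  The first term has modulus less than $\varepsilon$ for $a \in \pi^{-1}(U)$, and so has
  the second outside a negligible set.
  This proves (i).
  If $\bar a$ is good then $J(\bar a) > 0$, so the open set $\bigcap a_i^{-1}V$ has
  positive measure, which proves (ii).
  For $B$, apply this to $B^{-1}$ and $z^{-1}$, and invert.
\end{proof}

\begin{dfn}
  Let $\Lambda_\ell(A)$ be the set of $z \in K$ such that $A \cap \pi^{-1}(U)$ is
  left-large for every neighbourhood $U$ of $z$.
  Let $\Lambda_r(A) = \Lambda_\ell(A^{-1})^{-1}$ be the corresponding right-hand set.
\end{dfn}

These are closed subsets of $\overline{\pi(A)}$, and they increase with $A$.
The measure witnessing largeness may depend on $U$.

\begin{prp}
  \label{prp:Ladder}
  If $\Lambda_\ell(A) \cap \Lambda_r(B) \neq \emptyset$ then $(A,B)$ admits ladders of
  every finite length.
\end{prp}
\begin{proof}
  Fix $z$ in the intersection, and a length $k$.
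  We first choose symmetric neighbourhoods of the identity of $K$, from the largest to
  the smallest.
  Start with $V_k = K$, and for $j = k,k-1,\ldots,1$ proceed as follows.
  \begin{itemize}
  \item Choose $V_j'$ with $V_j'V_j' \subseteq V_j$, and let
    $A_j = A \cap \pi^{-1}(V_j'z)$.
    Apply Lemma~\ref{lem:Good} to $A_j$, the identity of $K$, and $k$.
    Choose $U_j \subseteq V_j'$ contained in the neighbourhood it provides.
  \item Choose $U_j'$ with $U_j'U_j' \subseteq U_j$, and let
    $B_j = B \cap \pi^{-1}(U_j'z)$.
    Apply Lemma~\ref{lem:Good} to the right-large set $B_j$, to $z$ and to $k$.
    Choose $V_{j-1} \subseteq U_j'$ such that $V_{j-1}z$ is contained in the
    neighbourhood it provides.
  \end{itemize}
  Thus $U_1 \subseteq V_1 \subseteq U_2 \subseteq \cdots \subseteq V_k$.
  We now choose $a_1,b_1,\ldots,a_k,b_k$, in this order, so that:
  \begin{itemize}
  \item $\pi(a_i) \in U_i$, the sequence $(a_1,\ldots,a_i)$ is good for $A_j$ for all
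    $j \geq i$, and $a_ib_j \in B_i$ for all $j < i$;
  \item $\pi(b_j) \in V_jz$, the sequence $(b_1,\ldots,b_j)$ is good for $B_i$ for all
    $i > j$, and $a_ib_j \in A_j$ for all $i \leq j$.
  \end{itemize}
  For $a_1$, any element of $\pi^{-1}(U_1)$ outside finitely many negligible sets will
  do.

  To choose $b_j$, consider $C = \bigcap_{i \leq j} a_i^{-1}A_j$.
  It is left-large, and $\pi(C) \subseteq \pi(a_1)^{-1}V_j'z \subseteq V_jz$.
  For $i > j$ we have $V_jz \subseteq V_{i-1}z$, so the requirements of goodness exclude
  only a negligible subset of $C$.
  By Lemma~\ref{lem:NotNegligible}, a suitable $b_j \in C$ exists.

  To choose $a_i$ for $i \geq 2$, consider $D = \bigcap_{j < i} B_ib_j^{-1}$.
  It is right-large, and
  $\pi(D) \subseteq U_i'z\pi(b_1)^{-1} \subseteq U_i'V_1 \subseteq U_i$.
  Since $U_i \subseteq U_j$ for $j \geq i$, again only a negligible subset of $D$ is
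  excluded.
  The resulting sequences form a ladder.
\end{proof}

\begin{lem}
  \label{lem:Positive}
  If $A$ is left-large then $\lambda\bigl( \Lambda_\ell(A) \bigr) > 0$.
  Moreover, every non-empty relatively open subset of $\Lambda_\ell(A)$ has positive
  measure.
\end{lem}
\begin{proof}
  Let $W,w_0,\mu,V$ witness largeness, and let $W'$ be the orbit closure of $(w_0,e)$ in
  $W \times K$.
  It projects onto $W$, so some probability measure $\nu$ on $W'$ projects to $\mu$.
  For $\Phi \in C(W \times K)$ let $\hat\Phi(g) = \int \Phi(gx,\pi(g)y)\,d\nu(x,y)$.

  We claim that $\hat\Phi \in \WAP(G)$.
  By density we may assume that $\Phi(x,y) = v(x)h(y)$, where $h$ is a coefficient of a
  finite-dimensional representation of $K$.
  Then $h(\pi(g)y) = \sum_i c_i(g)h_i(y)$, a finite sum, where the $c_i$ are coefficients
  of $G$ and the $h_i$ are continuous.
  Each functional $v' \mapsto \int v'(x)h_i(y)\,d\nu$ is bounded on $L^2(\mu)$.
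  Hence $\hat\Phi(g) = \sum_i c_i(g) \langle g^{-1}v,\zeta_i\rangle$ for some
  $\zeta_i \in L^2(\mu)$, proving the claim.

  Now $\Phi \mapsto m(\hat\Phi)$ defines an invariant probability measure $\nu'$ on $W'$,
  with marginals $\mu$ and $\lambda$.
  Let $Z \subseteq K$ be the support of the measure $E \mapsto \nu'(V \times E)$.
  Then $\lambda(Z) \geq \nu'(V \times Z) = \mu(V) > 0$.
  If an open set $U$ meets $Z$, then $(V \times U) \cap W'$ witnesses that
  $A \cap \pi^{-1}(U)$ is left-large.
  Thus $Z \subseteq \Lambda_\ell(A)$.

  For the moreover part, let $O$ be open and $z \in \Lambda_\ell(A) \cap O$.
  Apply the first part to $A \cap \pi^{-1}(U)$, where $U$ is a neighbourhood of $z$ with
  $\overline U \subseteq O$.
\end{proof}

\section{Definably amenable groups}

\subsection{Wide types and the Bohr compactification}

\begin{dfn}
  The group $G$ is \emph{definably amenable} if $\tS_G(\fM)$ carries a left-invariant
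  probability measure.
  A type $p \in \tS_G(M)$ is \emph{left-wide} if every open neighbourhood of $p$, pulled
  back to $\tS_G(\fM)$, has positive measure for some such measure.
  It is \emph{right-wide} if $p^{-1}$ is left-wide.
\end{dfn}

The left-wide types form a closed set.
An invariant measure projects to the Haar measure $\lambda_H$ of $H$, so in a definably
amenable group every coset of $G^{00}_M$ contains a left-wide type and a right-wide type.
If $V$ is a neighbourhood of a left-wide type then $V(G)$ is left-large, as witnessed by
the ambit $\tS_G(\fM)$.

In order to use Proposition~\ref{prp:Ladder} we must locate wide types in $K$, which is
in general far larger than $H$.
Since the measures are arbitrary, they may detect representations of $G$ which are not
definable.
We eliminate these using the action of $\Aut(\fM/M)$ on $K$ by continuous automorphisms.

\begin{lem}
  \label{lem:Invariant}
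  If a Borel set $E \subseteq K$ is $\Aut(\fM/M)$-invariant, then
  $\lambda\bigl( \pi(g)E \mathbin{\triangle} E \bigr) = 0$ for all $g \in G^{000}_M$.
\end{lem}
\begin{proof}
  Let $(a_i)$ be $M$-indiscernible in $G$.
  Automorphisms preserve $\lambda$ and $E$, so the number
  $\lambda\bigl( \pi(a_i)^{-1}E \mathbin{\triangle} \pi(a_j)^{-1}E \bigr)$ is the same for
  all $i < j$.
  The translates of $1_E$ form a compact subset of $L^1(\lambda)$, so this number is zero.
  The assertion thus holds for $g \in P$, and therefore for the group generated by $P$.
\end{proof}

For definable groups in classical logic, the following equality was deduced by Krupiński
and Pillay \cite{KP19} from the work of Massicot and Wagner \cite{MW15}; see also
\cite{HKP22}.
We include a proof covering our setting.

\begin{lem}
  \label{lem:Components}
  If $G$ is definably amenable then $G^{000}_M = G^{00}_M$.
\end{lem}
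\begin{proof}
  Let $p$ be left-wide, $V$ a closed neighbourhood of $p$, and $A = V(G)$.
  Let $O$ be the union of all open $U \subseteq K$ such that
  $\pi^{-1}(U) \setminus AA^{-1}$ is negligible.
  It is $\Aut(\fM/M)$-invariant.
  To see that it is non-empty, apply Lemma~\ref{lem:Good} with $k = 2$ and any $z$, and
  pick a good sequence $(a_1)$.
  Whenever $(a_1,a)$ is good, $a_1^{-1}A$ meets $a^{-1}A$, that is,
  $aa_1^{-1} \in AA^{-1}$.
  Hence $U\pi(a_1)^{-1} \subseteq O$.

  Let $g \in G^{000}_M$.
  By Lemma~\ref{lem:Invariant}, $\pi(g)O$ meets $O$.
  So $\pi(g)U_1 \cap U_2 \neq \emptyset$ for two of the open sets composing $O$.
  The preimage of this intersection is not negligible, so it meets
  $gAA^{-1} \cap AA^{-1}$.
  Thus $g \in (AA^{-1})^2$.
  Letting $V$ shrink, compactness gives $G^{000}_M \subseteq (QQ^{-1})^2$, where $Q$ is the
  set of realisations of $p$.
  The reverse inclusion follows from Fact~\ref{fct:Lascar}(i).
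  Hence $G^{000}_M$ is type-definable over $M$.
\end{proof}

Let $\tau\colon K \to H$ be the continuous homomorphism with $\tau\pi = \rho$.

\begin{prp}
  \label{prp:Fibre}
  Let $p \in \tS_G(M)$ be left-wide and let $V$ be an open neighbourhood of $p$.
  Then $\Lambda_\ell\bigl( V(G) \bigr)$ contains the whole fibre
  $\tau^{-1}\bigl( \rho(p) \bigr)$.
\end{prp}
\begin{proof}
  Let $A = V(G)$ and $\Lambda = \Lambda_\ell(A)$, and let $L$ be the closure of
  $\pi(G^{00}_M)$, a normal subgroup of $K$.
  The set $\Lambda$ is closed and $\Aut(\fM/M)$-invariant.
  For $g \in G^{00}_M = G^{000}_M$, the set $\Lambda \setminus \pi(g)\Lambda$ is null by
  Lemma~\ref{lem:Invariant}, hence empty by Lemma~\ref{lem:Positive}.
  Therefore $L\Lambda = \Lambda$.

  Let $K' = K/L$, with Haar measure $\lambda'$ and induced maps $\pi'\colon G \to K'$ and
  $\tau'\colon K' \to H$.
  It suffices to show that the image of $\Lambda$ in $K'$ contains the fibre of $\tau'$
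  over $\rho(p)$.
  We have $\pi' = \iota\rho$ for a homomorphism $\iota\colon H \to K'$ with dense image
  such that $\tau'\iota$ is the identity.
  This section need not be continuous, but it has the following property.

  \smallskip\noindent
  \emph{Claim.
  If $D \subseteq H$ is closed, $O \subseteq K'$ is open and
  $\lambda_H\bigl( D \cap \tau'(O) \bigr) > 0$, then $\iota(D)$ meets $O$.}

  Let $Z = \overline{\iota(D)} \subseteq \tau'^{-1}(D)$, let $h \geq 1_Z$ be continuous,
  and let $\varepsilon > 0$.
  Some convex combination of translates of $h$ by elements of the dense subgroup
  $\iota(H)$ is everywhere at most $\int h\,d\lambda' + \varepsilon$.
  Since $1_D \leq h\iota$, the corresponding combination of translates of $1_D$ obeys the
  same bound.
  Integrating over $H$, and varying $h$ and $\varepsilon$, we get
  $\lambda'(Z) \geq \lambda_H(D) = \lambda'\bigl( \tau'^{-1}(D) \bigr)$.
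  So $\tau'^{-1}(D) \setminus Z$ is null.
  On the other hand, $O \cap \tau'^{-1}(D)$ is not null, since it meets each fibre over
  $D \cap \tau'(O)$ in a non-empty relatively open set.
  Thus $O$ meets $Z$, and the claim follows.
  \smallskip

  Now let $\tau'(y) = \rho(p)$, and let $O$ be an open neighbourhood of $y$.
  Regard $V$ as a subset of $\tS_G(\fM)$.
  As $\tau'$ is open and $p$ is left-wide, there is a left-invariant $\mu$ with
  $\mu\bigl( V \cap \rho^{-1}\tau'(O) \bigr) > 0$.
  For $t \in H$ let $\lambda_t$ be the Haar probability measure on the coset
  $\tau'^{-1}(t)$.
  Define a $G$-invariant probability measure $\tilde\mu$ on $\tS_G(\fM) \times K'$ by
  \begin{gather*}
    \int \Phi \, d\tilde\mu = \iint \Phi(q,x) \, d\lambda_{\rho(q)}(x) \, d\mu(q).
  \end{gather*}
  An open rectangle $Q \times O_1$ has positive measure exactly when
  $\mu\bigl( Q \cap \rho^{-1}\tau'(O_1) \bigr) > 0$.
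  In particular $\tilde\mu(V \times O) > 0$.

  We check that $\tilde\mu$ concentrates on the orbit closure $W$ of $(e,e)$.
  Let $(q,x)$ lie in its support.
  Let $Q$ be a closed neighbourhood of $q$ defined over a small set, and $O_1$ an open
  neighbourhood of $x$.
  The set $D = \rho(Q)$ is closed, and equals $\rho(Q \cap G)$ by saturation.
  Moreover
  \begin{gather*}
    \lambda_H\bigl( D \cap \tau'(O_1) \bigr)
    \geq \mu\bigl( Q \cap \rho^{-1}\tau'(O_1) \bigr) > 0.
  \end{gather*}
  By the claim, some $a \in Q \cap G$ has $\pi'(a) \in O_1$.
  Hence $(q,x) \in W$.

  Thus $(V \times O) \cap W$ witnesses that $A \cap \pi'^{-1}(O)$ is left-large.
  By Lemma~\ref{lem:Positive}, the image of $\Lambda$ in $K'$ meets $\overline O$.
  This image is closed and $O$ was arbitrary, so it contains $y$.
\end{proof}

\subsection{The optimal constants}

\begin{thm}
  \label{thm:Sharp}
  Let $G$ be a definably amenable group, type-definable over $M$ in an arbitrary theory.
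  Let $p \in \tS_G(M)$ be left-wide and $q \in \tS_G(M)$ right-wide.
  Then the following are equivalent:
  \begin{enumerate}
  \item The types $p$ and $q$ lie in the same coset of $G^{00}_M$.
  \item There are $a_i,b_j \in G$, for $i,j \in \bN$, such that $a_ib_j \vDash p$ when
    $i \leq j$ and $a_ib_j \vDash q$ when $i > j$.
  \item $|f(p)-f(q)| \leq \delta(f)$ for every $M$-definable predicate $f(x)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) $\Longrightarrow$ (ii).
  Let $U$ and $V$ be open neighbourhoods of $p$ and $q$.
  By Proposition~\ref{prp:Fibre}, applied to $p$ and to $q^{-1}$, both
  $\Lambda_\ell\bigl( U(G) \bigr)$ and $\Lambda_r\bigl( V(G) \bigr)$ contain the fibre of
  $\tau$ over $\rho(p) = \rho(q)$.
  By Proposition~\ref{prp:Ladder}, $\bigl( U(G),V(G) \bigr)$ admits ladders of every finite
  length.
  Hence $p \sim q$.
  \imp{ii}{iii}
  This is Lemma~\ref{lem:Link}(i).
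  \imp{iii}{i}
  Linked types lie in the same coset, so $\delta(h\rho) = 0$ for every continuous
  $h\colon H \to [0,1]$.
  Such functions separate the points of $H$.
\end{proof}

\begin{cor}
  \label{cor:Constants}
  Let $G$ be definably amenable and let $f(x)$ be $M$-definable.
  \begin{enumerate}
  \item On the types in a given coset of $G^{00}_M$ which are wide on both sides, $f$ varies
    by at most $\delta(f)$.
    There is a continuous $h$ on $G/G^{00}_M$ with $|f - h\rho| \leq \delta(f)/2$ on all
    types which are wide on both sides.
  \item On the left-wide types in a given coset, $f$ varies by at most $2\delta(f)$.
    There is a continuous $h$ on $G/G^{00}_M$ with $|f - h\rho| \leq \delta(f)$ on all
    left-wide types.
  \end{enumerate}
\end{cor}
\begin{proof}
  The bounds on the variation follow from the theorem, using in (ii) a right-wide type in
  the same coset.
  Let $Y$ be the closed set of types in question, and $c$ the bound.
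  Let $f^+(t)$ and $f^-(t)$ be the maximum and minimum of $f$ on $Y \cap \rho^{-1}(t)$,
  taken to be $0$ and $1$ respectively if this set is empty.
  Then $f^+$ is upper semi-continuous, $f^-$ is lower semi-continuous, and
  $f^+ - c/2 \leq f^- + c/2$.
  The Kat\v{e}tov--Tong insertion theorem gives a continuous $h$ between these two
  functions.
\end{proof}

The constants in (i) cannot be lowered.
In $(\bQ,+,<)$ the global types at $\pm\infty$ are translation-invariant, so
$G = G^{00}_M$ and their restrictions to $M$ are wide on both sides.
The indicator function of $x > 0$ takes the values $1$ and $0$ on them, and has defect at
most $1$.
The constants in (ii) cannot be lowered either, so it is essential in
Theorem~\ref{thm:Sharp} that $p$ and $q$ be wide on opposite sides.

\begin{exm}
  Let $G_n$ be the symmetric group of $\{0,\ldots,2^n-1\}$ and $G_\infty = \bigcup G_n$.
  Let $|g|$ be the least $n$ with $g \in G_n$.
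  Let $t_n \in G_{n+1}$ exchange $i$ and $i+2^n$ for every $i < 2^n$, and put
  \begin{gather*}
    A = \bigcup_{n \text{ even}} G_nt_n, \qquad B = \bigcup_{n \text{ odd}} G_nt_n.
  \end{gather*}
  Members of $G_nt_n$ have $|g| = n+1$.
  For distinct $g,g' \in A \cup B$ we have $|g^{-1}g'| = \max(|g|,|g'|)$.
  This is clear if $|g| \neq |g'|$.
  If both equal $n+1$, then $g^{-1}g'$ is a non-trivial member of $t_nG_nt_n$, so it moves
  a point $\geq 2^n$.
  In a ladder of length $3$ for $(A,B)$ we would have $b_1 \neq b_2$, with
  $a_1b_1,a_1b_2 \in A$ and $a_3b_1,a_3b_2 \in B$.
  Then $|b_1^{-1}b_2|$ would be both odd and even, so no such ladder exists.

  Let $M$ be the classical structure $(G_\infty,\cdot,A,B)$.
  Given finitely many $g_i \in G$ and $\fM$-definable sets $D_j$, we claim that the algebra
  generated by $A$, the $D_j$ and the $g_iD_j$ carries a probability measure with
  $\mu(A) = 1$ and $\mu(g_iD_j) = \mu(D_j)$.
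  Indeed, this depends only on which Boolean combinations of these sets are empty, so we
  may assume that all parameters lie in $M$.
  We then use the uniform measure on $G_nt_n$ for large even $n$.
  By compactness, some left-invariant measure on $\tS_G(\fM)$ concentrates on $A$, and
  likewise for $B$.
  Hence $G^{00}_M$ contains left-wide types $p \vdash A$ and $q \vdash B$.

  Let $f$ be $0$ on $A$, $1$ on $B$ and $1/2$ elsewhere.
  No type in $A$ is linked to a type in $B$, so $\delta(f) \leq 1/2$, whereas
  $f(q)-f(p) = 1$.
\end{exm}

For general groups we have not tried to optimise the additive constant in
Theorem~\ref{thm:General}.
Corollary~\ref{cor:Distances} leaves a factor of two in the leading term, which we do not
know how to remove.

\begin{qst}
  \label{qst:Slope}
  Is there an absolute constant $C$ such that $\ell(p,q) \leq n(p,q) + C$ for all weakly
  generic types $p$ and $q$ of every type-definable group?
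\end{qst}

\end{document}
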